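# Banach SSD spaces and Ekeland's variational principle

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper, we give a short variational proof of Simons's theorem that a lower semicontinuous VZ function on a Banach SSD space determines a maximally $q$–positive set, and we deduce the equivalence of type (NI), strong representability and quasidensity for maximally monotone sets.

## 0 Introduction

In this paper, we give a new proof of the main theorem on VZ functions of Simons, [10, Theorem 2.9]. Its central assertion is that *a lower semicontinuous VZ function $f$ agrees with the quadratic form $q$ on a maximally $q$–positive set $\mathcal P(f)$, and its intrinsic conjugate $f^@$ is a VZ function that determines the same set*. All four parts of that theorem are established in Theorem 2.6, under the original hypotheses and with the original constant.

The difficulty is to produce points of $\mathcal P(f)$, since the hypothesis only says that certain infima, which need not be attained, are zero. In the proofs known to us, these points are limits of sequences of approximate minimizers whose successive distances have to be estimated. This method is due to Marques Alves–Svaiter, [6, Theorem 3.4], and Voisei–Zălinescu, [14, Theorem 4]. It is used in [10, Lemma 2.7], and again in the later treatments [11, Theorem 4.4], [12, Theorem 4.4] and [13, Theorem 5.2].

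Our argument rests on one observation: *the point obtained by applying Ekeland's principle to $2\sqrt{f-q}$ already belongs to $\mathcal P(f)$*. We verify this in Lemma 2.4 by completing a square. The only preparation is Lemma 1.3, an elementary fact about convex functions, which also supplies the positivity, boundedness and conjugacy properties needed for the rest of the proof. In Remark 2.7, we compare this proof with the earlier ones.

Simons suggested in the introduction of [11] that the iterative argument might be connected with Ekeland's principle. As far as we know, this has not been carried out before. The use of that principle to bound the distance to a level set is standard in the theory of error bounds: see Azé–Corvellec, [1], and, for nonlinear bounds, Corvellec–Motreanu, [3].

In Section 3, we prove the other principal results of [10], namely the equivalence of the *VZ* and *MAS* conditions (Theorem 3.3) and the corresponding equivalences for sets (Theorem 3.6). The arguments in that section are streamlined versions of known ones. In Section 4, we specialize to $E\times E^*$.

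We use two classical theorems: Ekeland's principle and, from Section 3 onwards, Fenchel duality. So that the full cost of Theorem 2.6 can be seen, we prove the first of these in the Appendix, Section 5.

## 1 SSD spaces

The terminology throughout is that of [10], and all vector spaces are real.

**Definition 1.1.** An *SSD space* is a nonzero vector space $B$ with a symmetric bilinear form $\lfloor\cdot,\cdot\rfloor$. We put $q(b):=\frac12\lfloor b,b\rfloor$. A nonempty set $A\subset B$ is *$q$–positive* if $q(a-a')\ge0$ for all $a,a'\in A$. It is *maximally $q$–positive* if, in addition, no strictly larger set is $q$–positive.

**Definition 1.2.** $\mathcal{PC}(B)$ denotes the set of convex functions $f\colon B\to\,]{-}\infty,\infty]$ for which $\operatorname{dom}f:=\{b\colon f(b)<\infty\}$ is nonempty. For such an $f$, we always write
$$\varphi:=f-q.$$
If $f\ge q$ on $B$, we put $\mathcal P(f):=\{b\in B\colon f(b)=q(b)\}$. The *intrinsic conjugate* of $f$ is $f^@(c):=\sup_{b\in B}[\lfloor b,c\rfloor-f(b)]$. For all $b,c\in B$,
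$$\varphi(b)+q(b-c)=f(b)-\lfloor b,c\rfloor+q(c).\tag{1.2.1}$$
Thus the left-hand side is a convex function of $b$, and
$$\inf\nolimits_{b\in B}\big[\varphi(b)+q(b-c)\big]=q(c)-f^@(c).\tag{1.2.2}$$

The next lemma is the differentiation argument of [6, Lemma 4.1] and [10, Lemma 1.11], with an error term $S$ added.

**Lemma 1.3.** *Let $B$ be an SSD space, $f\in\mathcal{PC}(B)$, $a\in\operatorname{dom}f$, and $S\colon B\to\mathbb R$ be positively homogeneous. If*
$$\varphi(a+d)\ge\varphi(a)-S(d)\quad\text{for all }d\in B$$
*then*
$$\varphi(a+d)+q(d)\ge\varphi(a)-S(d)\quad\text{for all }d\in B.$$

**Proof.** By (1.2.1), $k(d):=\varphi(a+d)+q(d)-\varphi(a)$ is convex, and $k(0)=0$. So, for $0<t<1$,
$$tk(d)\ge k(td)\ge-tS(d)+t^2q(d).$$
Now divide by $t$ and let $t\to0$. ∎

For monotone sets, the second assertion below goes back to Burachik–Svaiter, [2], and Penot, [8].

**Corollary 1.4.** *Let $B$ be an SSD space, $f\in\mathcal{PC}(B)$, $f\ge q$ on $B$ and $a\in\mathcal P(f)$. Then*
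$$\varphi(b)+q(b-a)\ge0\quad\text{for all }b\in B.\tag{1.4.1}$$
*In particular, $\mathcal P(f)$ is $q$–positive.*

**Proof.** Take $S:=0$ in Lemma 1.3. ∎

## 2 Banach SSD spaces

**Definition 2.1.** A *Banach SSD space* is an SSD space $B$ with a complete norm such that
$$p:=\tfrac12\|\cdot\|^2+q\ge0\ \text{ on }B,$$
and such that $\lfloor b,c\rfloor=\langle b,\iota(c)\rangle$ for all $b,c\in B$, where $\iota\colon B\to B^*$ is bounded and linear. The even functions $q$ and $p$ are then uniformly continuous on bounded sets. $\mathcal{PCLSC}(B)$ denotes the set of lower semicontinuous members of $\mathcal{PC}(B)$.

**Definition 2.2.** Let $B$ be a Banach SSD space. A function $f\in\mathcal{PC}(B)$ is a *VZ function* if
$$\inf\nolimits_{b\in B}\big[\varphi(b)+p(b-c)\big]=0\quad\text{for all }c\in B.\tag{2.2.1}$$
The choice $b:=c$ shows that a VZ function satisfies $f\ge q$ on $B$. A set $A\subset B$ is *$p$–dense* if $\inf p(A-c)=0$ for all $c\in B$. By restricting $b$ to $\mathcal P(h)$ in the corresponding infimum, we see that
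$$\text{if }h\in\mathcal{PC}(B),\ h\ge q\text{ on }B\text{ and }\mathcal P(h)\text{ is }p\text{–dense, then }h\text{ is a VZ function.}\tag{2.2.2}$$

We use Ekeland's variational principle, [4], in the following form.

**Lemma 2.3.** *Let $X$ be a Banach space, $\psi\colon X\to[0,\infty]$ be lower semicontinuous and $\psi(b)<\infty$. Then there exists $a\in X$ such that*
$$\psi(a)+\|a-b\|\le\psi(b)\qquad\text{and}\qquad\psi(a+d)\ge\psi(a)-\|d\|\quad\text{for all }d\in X.$$

**Proof.** See [4] or Section 5. ∎

We now come to the new step.

**Lemma 2.4.** *Let $B$ be a Banach SSD space, $f\in\mathcal{PCLSC}(B)$ be a VZ function and $b\in\operatorname{dom}f$. Then there exists $a\in\mathcal P(f)$ such that $\|a-b\|\le2\sqrt{\varphi(b)}$.*

**Proof.** Let $a$ be given by Lemma 2.3 with $\psi:=2\sqrt\varphi$, and put $r:=\sqrt{\varphi(a)}<\infty$. Then $\|a-b\|\le2\sqrt{\varphi(b)}$ and, for all $d\in B$, $\sqrt{\varphi(a+d)}\ge r-\frac12\|d\|$. Since $s^2\ge2rs-r^2$ for all real $s$, it follows that
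$$\varphi(a+d)\ge r^2-r\|d\|.$$
By Lemma 1.3 with $S:=r\|\cdot\|$, this remains true when $q(d)$ is added to the left-hand side. Adding $\frac12\|d\|^2$ to both sides as well,
$$\varphi(a+d)+p(d)\ge r^2-r\|d\|+\tfrac12\|d\|^2\ge\tfrac12r^2.$$
By (2.2.1) with $c:=a$, the infimum over $d$ of the left-hand side is $0$. Hence $r=0$, that is, $a\in\mathcal P(f)$. ∎

As in [6, Theorem 4.2], [14, Theorem 8] and [10, Lemma 2.7(b)], we next move a minimizing sequence onto $\mathcal P(f)$.

**Lemma 2.5.** *Let $B$ be a Banach SSD space and $f\in\mathcal{PCLSC}(B)$ be a VZ function. Then $\mathcal P(f)$ is $p$–dense.*

**Proof.** Let $c\in B$ and, for $n\ge1$, choose $b_n$ with $\varphi(b_n)+p(b_n-c)<1/n$. Both terms are nonnegative, so both tend to $0$. Lemma 2.4 gives $a_n\in\mathcal P(f)$ with $\|a_n-b_n\|\to0$. From (1.4.1) with $a:=a_1$,
$$1>p(b_n-c)-q(b_n-a_1)=\tfrac12\|b_n-c\|^2-\big\langle b_n-c,\iota(c-a_1)\big\rangle-q(c-a_1),$$
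and so $\{b_n\}$ is bounded. Since $p$ is uniformly continuous on bounded sets, $p(a_n-c)\to0$. ∎

The following result is [10, Theorem 2.9], with the estimate of [10, Lemma 2.7(a)] included in (a). The deduction from $p$–density follows [10].

**Theorem 2.6.** *Let $B$ be a Banach SSD space, $f\in\mathcal{PCLSC}(B)$ be a VZ function and $A:=\mathcal P(f)$. Then:*

(a) *For all $c\in B$, $\ \frac12\operatorname{dist}(c,A)^2\le-\inf q(c-A)\le(f-q)(c)$.*

(b) *Every $h\in\mathcal{PC}(B)$ with $h\ge q$ on $B$ and $\mathcal P(h)\supset A$ is a VZ function.*

(c) *$A$ is maximally $q$–positive.*

(d) *$f^@$ is a VZ function in $\mathcal{PCLSC}(B)$, and $\mathcal P(f^@)=A$.*

**Proof.** (a) By Lemma 2.5, $A\ne\emptyset$ and $\frac12\operatorname{dist}(c,A)^2+\inf q(c-A)\le\inf p(c-A)=0$. The second inequality is (1.4.1).

(b) This follows from Lemma 2.5 and (2.2.2).

(c) The set $A=\{b\colon\varphi(b)\le0\}$ is closed, and it is $q$–positive by Corollary 1.4. If $A\cup\{c\}$ is $q$–positive then (a) gives $\operatorname{dist}(c,A)=0$, and so $c\in A$.

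(d) Since $q\le p$, (2.2.1) shows that the infimum in (1.2.2) is at most $0$. By (1.4.1), it is at least $0$ when $c\in A$. Thus $f^@\ge q$ on $B$, with equality on $A$. As $f^@$ is a supremum of continuous affine functions, $f^@\in\mathcal{PCLSC}(B)$, and (b) shows that it is a VZ function. Finally, $\mathcal P(f^@)$ contains $A$ and is $q$–positive by Corollary 1.4, so it equals $A$ by (c). ∎

**Remark 2.7.** The proofs in [10], [11] and [14] combine four separate arguments:

1. the two-point inequality $-q(b-c)\le2\varphi(b)+2\varphi(c)$, or a sharper form of it;
2. an induction that applies (2.2.1) at infinitely many points, with a choice of tolerances, an estimate of each step by means of 1, a summation and a passage to the limit;
3. a bound for minimizing sequences, obtained either from the existence of continuous affine minorants or from a further lemma;
4. the tangent inequality (1.4.1).

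The proofs of $p$–density in [12] and [13], which concern $E\times E^*$, also use 1, 2 and 3. In our proof, 1 is not needed, and 2 is replaced by an application of (2.2.1) at the single point $a$. Both 3 and 4 come from Lemma 1.3. Completeness enters only through Lemma 2.3, whose proof involves neither $q$ nor convexity. The Hahn–Banach theorem has not been used.

**Remark 2.8.** Here is the reason for the square root. If we apply Lemma 2.3 to $\varphi/\delta$ with $\delta>0$, the argument of Lemma 2.4 gives only $\varphi(a)\le\frac12\delta^2$. With the square root, the role of $\delta$ is played by $\sqrt{\varphi(a)}$ itself, and the same inequality forces $\varphi(a)=0$.

## 3 Banach SSD dual spaces

**Definition 3.1.** Let $B$ be a Banach SSD space, $\lceil\cdot,\cdot\rceil$ be a symmetric bilinear form on $B^*$, $\widetilde q(b^*):=\frac12\lceil b^*,b^*\rceil$ and $\widetilde p:=\frac12\|\cdot\|^2+\widetilde q$. We call $B^*$ a *Banach SSD dual* of $B$ if $\widetilde p\ge0$ on $B^*$ and $\lceil\iota(c),d^*\rceil=\langle c,d^*\rangle$ for all $c\in B$ and $d^*\in B^*$. In this case,
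$$\widetilde q\big(\iota(c)+d^*\big)=q(c)+\langle c,d^*\rangle+\widetilde q(d^*).\tag{3.1.1}$$
The set $\iota(B)$ is *$\widetilde p$–dense* if $\inf\widetilde p\big(b^*-\iota(B)\big)=0$ for all $b^*\in B^*$. A function $f\in\mathcal{PC}(B)$ is an *MAS function* if $f\ge q$ on $B$ and $f^*\ge\widetilde q$ on $B^*$, where $f^*(b^*):=\sup_{b\in B}[\langle b,b^*\rangle-f(b)]$.

We need the following case of the Fenchel duality theorem.

**Lemma 3.2.** *Let $X$ be a Banach space and $k\in\mathcal{PC}(X)$. Then*
$$\inf\nolimits_X\big[k+\tfrac12\|\cdot\|^2\big]=-\inf\nolimits_{X^*}\big[k^*+\tfrac12\|\cdot\|^2\big].$$

**Proof.** See Rockafellar, [9, Theorem 3(a)]. ∎

The next result is [10, Theorem 4.9]. The computation is that of [14, Proposition 2] and [10, Lemma 4.7].

**Theorem 3.3.** *Let $B$ be a Banach SSD space with Banach SSD dual $B^*$. Then every MAS function is a VZ function. If $\iota(B)$ is $\widetilde p$–dense then the converse also holds.*

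**Proof.** Both classes consist of functions $f\in\mathcal{PC}(B)$ with $f\ge q$ on $B$. Fix such an $f$, let $c\in B$, and put
$$k(d):=\varphi(c+d)+q(d)=f(c+d)-\lfloor d,c\rfloor-q(c).$$
Then $k\in\mathcal{PC}(B)$ and, using (3.1.1),
$$k^*(d^*)=f^*\big(\iota(c)+d^*\big)-\langle c,d^*\rangle-q(c)=(f^*-\widetilde q)\big(\iota(c)+d^*\big)+\widetilde q(d^*).$$
So Lemma 3.2 gives
$$0\le\inf_{b\in B}\big[\varphi(b)+p(b-c)\big]=-\inf_{b^*\in B^*}\big[(f^*-\widetilde q)(b^*)+\widetilde p\big(b^*-\iota(c)\big)\big].$$
Thus $f$ is a VZ function exactly when
$$(f^*-\widetilde q)(b^*)+\widetilde p\big(b^*-\iota(c)\big)\ge0\quad\text{for all }b^*\in B^*\text{ and }c\in B.$$
This holds if $f^*\ge\widetilde q$, because $\widetilde p\ge0$. If $\iota(B)$ is $\widetilde p$–dense, the converse follows by taking the infimum over $c$. ∎

**Definition 3.4.** Let $A$ be a $q$–positive subset of a Banach SSD space $B$. For $b^*\in B^*$ and $c\in B$, put
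$$\begin{aligned}
\Theta_A(b^*)&:=\sup\nolimits_{a\in A}\big[\langle a,b^*\rangle-q(a)\big],\\
\Phi_A(c)&:=\Theta_A\big(\iota(c)\big)=q(c)-\inf q(c-A),\\
{}^*\Theta_A(c)&:=\sup\nolimits_{b^*\in B^*}\big[\langle c,b^*\rangle-\Theta_A(b^*)\big].
\end{aligned}$$
For monotone sets, $\Phi_A$ is the function of Fitzpatrick, [5]. The properties below appear in [10, Lemma 2.13].

**Lemma 3.5.** *Let $A$ be a maximally $q$–positive subset of a Banach SSD space $B$. Then $\Phi_A,{}^*\Theta_A\in\mathcal{PCLSC}(B)$,*
$${}^*\Theta_A\ge\Phi_A\ge q\ \text{ on }B,\qquad\mathcal P({}^*\Theta_A)=\mathcal P(\Phi_A)=A\qquad\text{and}\qquad({}^*\Theta_A)^*=\Theta_A.$$

**Proof.** The quantity $\inf q(c-A)$ is zero if $c\in A$ and, by maximality, negative otherwise. So $\Phi_A\ge q$, with equality exactly on $A$. Restricting $b^*$ to $\iota(A)$ in the definition of ${}^*\Theta_A$ now gives ${}^*\Theta_A\ge\Phi_A$.

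The definition of $\Theta_A$ gives ${}^*\Theta_A\le q$ on $A$. Hence $\mathcal P({}^*\Theta_A)=A$ and $({}^*\Theta_A)^*\ge\Theta_A$. The opposite inequality is immediate from the definition of ${}^*\Theta_A$. Finally, $\Phi_A$ and ${}^*\Theta_A$ are suprema of continuous affine functions and are finite on $A$. ∎

We can now prove [10, Theorem 4.10], with the condition (h) added, by a single cycle of implications.

**Theorem 3.6.** *Let $B$ be a Banach SSD space with Banach SSD dual $B^*$, $\iota(B)$ be $\widetilde p$–dense, and $A\subset B$ be maximally $q$–positive. Then the following are equivalent:*

(a) *$\inf\widetilde q\big(b^*-\iota(A)\big)\le0$ for all $b^*\in B^*$.*

(b) *$\Theta_A\ge\widetilde q$.*

(b₁) *Every $h\in\mathcal{PC}(B)$ with $h\le{}^*\Theta_A$ satisfies $h^*\ge\widetilde q$.*

(b₂) *Every $h\in\mathcal{PCLSC}(B)$ with $\Phi_A\le h\le{}^*\Theta_A$ satisfies $h^*\ge\widetilde q$.*

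(c₁) *Some $h\in\mathcal{PCLSC}(B)$ with $\Phi_A\le h\le{}^*\Theta_A$ satisfies $h^*\ge\widetilde q$.*

(c₂) *Some $h\in\mathcal{PC}(B)$ with $h\ge\Phi_A$ satisfies $h^*\ge\widetilde q$.*

(c) *${\Phi_A}^*\ge\widetilde q$.*

(d) *$A=\mathcal P(f)$ for some MAS function $f\in\mathcal{PCLSC}(B)$.*

(e) *$A=\mathcal P(f)$ for some VZ function $f\in\mathcal{PCLSC}(B)$.*

(f) *$\Phi_A$ is a VZ function.*

(g) *${}^*\Theta_A$ is a VZ function.*

(h) *$A$ is $p$–dense.*

**Proof.** We use Lemma 3.5 throughout. By (3.1.1), $\Theta_A(b^*)=\widetilde q(b^*)-\inf\widetilde q\big(b^*-\iota(A)\big)$, so (a)⟺(b).

Since conjugation reverses order and $({}^*\Theta_A)^*=\Theta_A$, we have (b)⟹(b₁) and (c₂)⟹(c). The implications (b₁)⟹(b₂) and (c₁)⟹(c₂) are trivial. For (b₂)⟹(c₁) and (c)⟹(d), take the function $\Phi_A$.

Theorem 3.3 gives (d)⟹(e), Lemma 2.5 gives (e)⟹(h), (2.2.2) gives (h)⟹(f), and Theorem 2.6(b) gives (f)⟹(g). Finally, if (g) holds then Theorem 3.3 gives $\Theta_A=({}^*\Theta_A)^*\ge\widetilde q$, which is (b). ∎

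## 4 Applications to $E\times E^*$

**Example 4.1.** The following construction is from [10, Examples 2.4 and 4.4]. Let $E$ be a nonzero Banach space and $B:=E\times E^*$. Identify $B^*$ with $E^{**}\times E^*$ by
$$\big\langle(x,x^*),(y^{**},y^*)\big\rangle:=\langle x,y^*\rangle+\langle x^*,y^{**}\rangle.$$
Give $B$ and $B^*$ the symmetric bilinear forms for which $q(x,x^*)=\langle x,x^*\rangle$ and $\widetilde q(y^{**},y^*)=\langle y^*,y^{**}\rangle$. Then $\iota(x,x^*)=(\widehat x,x^*)$, where $\widehat x$ is the image of $x$ in $E^{**}$, and $\lceil\iota(c),d^*\rceil=\langle c,d^*\rangle$. The $q$–positive sets are the nonempty monotone sets.

Let $\tau>0$, and take any norm on $B$ such that
$$\tfrac1{\sqrt2}\big(\tau\|x\|+\|x^*\|/\tau\big)\le\|(x,x^*)\|\le\sqrt2\max\big(\tau\|x\|,\|x^*\|/\tau\big).$$
This includes all the "special" norms of [10]. By duality, the norm of $B^*$ satisfies the same bounds, with $(y^{**},y^*)$ in place of $(x,x^*)$. The lower bounds give $p\ge0$ and $\widetilde p\ge0$, so $B$ is a Banach SSD space with Banach SSD dual $B^*$.

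Given $(y^{**},y^*)\in B^*$ and $\varepsilon>0$, choose $z^*\in E^*$ with $\|z^*\|\le\tau^2\|y^{**}\|$ and $\langle z^*,y^{**}\rangle\ge\tau^2\|y^{**}\|^2-\varepsilon$. The upper bound gives
$$\widetilde p\big((y^{**},y^*)-\iota(0,y^*+z^*)\big)=\widetilde p(y^{**},-z^*)\le\tau^2\|y^{**}\|^2-\langle z^*,y^{**}\rangle\le\varepsilon.$$
Thus $\iota(B)$ is $\widetilde p$–dense.

In this setting, Theorem 3.6(a) says that $A$ is *of type (NI)* and Theorem 3.6(d) says that $A$ is *strongly representable*. For the norm $\sqrt{\|x\|^2+\|x^*\|^2}$, Theorem 3.6(h) says that $A$ is *quasidense*. Part (a) below is due to Marques Alves and Svaiter, [6, Theorem 4.2]. Part (b) contains [10, Theorem 5.8], which extends their result [7, Theorem 1.2]. For quasidensity, see [12].

**Theorem 4.2.** *Let $E$ be a nonzero Banach space and $E\times E^*$ be normed as in Example 4.1.*

(a) *If $f\in\mathcal{PCLSC}(E\times E^*)$ is an MAS function then $\mathcal P(f)$ is maximally monotone.*

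(b) *For a maximally monotone set $A\subset E\times E^*$, all the conditions of Theorem 3.6 are equivalent. In particular, type (NI), strong representability and quasidensity coincide.*

**Proof.** In view of Example 4.1, (a) follows from Theorems 3.3 and 2.6(c), and (b) follows from Theorem 3.6. ∎

## 5 Appendix: Ekeland's variational principle

The following argument is the standard one.

**Proof of Lemma 2.3.** When $\psi(x)<\infty$, put $T(x):=\{y\in X\colon\psi(y)+\|y-x\|\le\psi(x)\}$. This set is closed and contains $x$, and $T(y)\subset T(x)$ whenever $y\in T(x)$. Let $x_0:=b$ and, for $n\ge1$, choose $x_n\in T(x_{n-1})$ with $\psi(x_n)\le\inf\psi\big(T(x_{n-1})\big)+1/n$. If $y\in T(x_n)$ then $\|y-x_n\|\le\psi(x_n)-\psi(y)\le1/n$. By completeness, the nested closed sets $T(x_n)$ have exactly one common point, $a$. Then $a\in T(b)$ and $T(a)=\{a\}$, which give the two assertions. ∎

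## References

Where an arXiv identifier is given, theorem numbers refer to the arXiv version.

[1] D. Azé and J.-N. Corvellec, *Characterizations of error bounds for lower semicontinuous functions on metric spaces*, ESAIM Control Optim. Calc. Var. **10** (2004), 409–425.

[2] R. S. Burachik and B. F. Svaiter, *Maximal monotonicity, conjugation and the duality product*, Proc. Amer. Math. Soc. **131** (2003), 2379–2383.

[3] J.-N. Corvellec and V. V. Motreanu, *Nonlinear error bounds for lower semicontinuous functions on metric spaces*, Math. Program. **114** (2008), 291–319.

[4] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. **47** (1974), 324–353.

[5] S. Fitzpatrick, *Representing monotone operators by convex functions*, Proc. Centre Math. Anal. Austral. Nat. Univ. **20** (1988), 59–65.

[6] M. Marques Alves and B. F. Svaiter, *Brøndsted–Rockafellar property and maximality of monotone operators representable by convex functions in non-reflexive Banach spaces*, J. Convex Anal. **15** (2008); arXiv:0802.1895.

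[7] M. Marques Alves and B. F. Svaiter, *A new old class of maximal monotone operators*, arXiv:0805.4597v1 (2008).

[8] J.-P. Penot, *The relevance of convex analysis for the study of monotonicity*, Nonlinear Anal. **58** (2004), 855–871.

[9] R. T. Rockafellar, *Extension of Fenchel's duality theorem for convex functions*, Duke Math. J. **33** (1966), 81–89.

[10] S. Simons, *Nonreflexive Banach SSD spaces*, arXiv:0810.4579 (2008).

[11] S. Simons, *"Densities" and maximal monotonicity I*, arXiv:1407.1100 (2014).

[12] S. Simons, *A stand-alone analysis of quasidensity*, arXiv:1907.07278 (2019).

[13] S. Simons, *Faces of quasidensity*, arXiv:2407.00479 (2024).

[14] M. D. Voisei and C. Zălinescu, *Strongly-representable operators*, arXiv:0802.3640 (2008).
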